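\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\bc{\mathbf c}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\title[Maximal Seshadri constants on symmetric products]{Maximal Seshadri constants on\\ symmetric products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a very general curve of genus $g\ge 2$. We prove that if $g\ge 16$ and $m\ge 6$ then the Seshadri constant of $m$ very general points of $C^{(2)}$ is maximal for every real nef class. For the classes $(s+1)x-\delta/2$ studied by Ross we obtain the exact value $\sqrt{(s^2-g)/m}$, for all $s$ at once and all but finitely many pairs $(g,m)$.
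\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a very general curve of genus $g\ge 2$. The N\'eron--Severi space of the symmetric product $C^{(2)}$ has a basis consisting of the class $x$ of the curves $x_p=\{p+q:q\in C\}$ and the class $\delta$ of the diagonal $\Delta$. One edge of the nef cone is orthogonal to $\Delta$. The other is determined by
$$\tau(C)=\min\{s: (s+1)x-\delta/2\text{ is nef}\}\ge\sqrt g .$$

For a real nef class $L$ on a smooth projective surface $X$, the Seshadri constant $\epsilon_m(X,L)$ is the largest $c$ for which $L-c\sum E_i$ is nef on the blowup of $X$ at $m$ very general points. It is at most $\sqrt{L^2/m}$, and is called maximal when equality holds. Ross \cite{Ross} introduced the functions
$$\epsilon_{m,g}(s)=\epsilon_m\big(C^{(2)},(s+1)x-\delta/2\big)$$
and compared them in consecutive genera. For $s$ in the ample range in genus $g-1$, he showed that $\epsilon_{1,g-1}(s)\ge1$ implies $\tau(C)\le s$, and that $\epsilon_{m+1,g-1}(s)\ge 1$ implies $\epsilon_{m,g}(s)\ge1$.

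Nagata's conjecture has since been proved by OpenAI \cite{OAI1}. By Ciliberto--Kouvidakis \cite{CK} it gives $\tau(C)=\sqrt g$ for $g\ge 9$. By Ross's theorem it also shows, when $g+m\ge9$, that $\epsilon_{m,g}(s)$ is maximal at the one value $s=\sqrt{g+m}$. We determine the entire function.

\begin{thm}\label{thm:main}
Let $C$ be a very general curve of genus $g\ge2$, let $m\ge1$, and let $L$ be a real nef class on $C^{(2)}$. Then
$$\epsilon_m(C^{(2)},L)=\sqrt{L^2/m}$$
in each of the following cases:
\begin{enumerate}
\item[(a)] $g\ge16$, and $m=4$ or $m\ge6$;
\item[(b)] $m\ge72$;
\item[(c)] $g\ge450$ and $L=(s+1)x-\delta/2$.
\end{enumerate}
\end{thm}

\begin{cor}
Suppose that $g\ge2$ and that $(g,m)$ lies outside the finite set
$$\{g\le 15,\ m\le71\}\cup\{g\le449,\ m=1,2,3,5\}.$$
Then $\epsilon_{m,g}(s)=\sqrt{(s^2-g)/m}$ for every real $s\ge\tau(C)$.
\end{cor}

When $\tau(C)=\sqrt g$ every irreducible curve other than $\Delta$ is nef. Taking it as $L$ gives an analogue of Nagata's inequality.

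\begin{cor}
Let $g\ge16$ and $m\ge 6$, and let $p_1,\dots,p_m\in C^{(2)}$ be very general. Every irreducible curve $Z\ne\Delta$ in $C^{(2)}$ satisfies $\sum_i\mult_{p_i}Z\le\sqrt{m\,Z^2}$.
\end{cor}

The thresholds in Theorem \ref{thm:main} do not depend on $L$. For a fixed ample line bundle on any surface, maximality for large $m$ is a theorem of OpenAI \cite{OAI2}. On surfaces other than $\PP^2$ it holds for $m\ge4d^2L^2$ if $dL$ is very ample \cite{Bruce}; see also \cite{Ito2,LU2}. That threshold is unbounded as $s$ runs over the rationals in any interval. For one point, Laface and Ugaglia \cite{LU1} proved that the blowup of $C^{(2)}$ has non-polyhedral pseudoeffective cone.

\begin{rmk}
Some exceptions are unavoidable. In genus $2$ the pullback of the theta divisor has $\epsilon_1=4/3<\sqrt2$ \cite{Steffens}. It is natural to expect maximality for all $g\ge4$, all $m$ and all nef $L$, and we do not prove this. Besides finitely many pairs $(g,m)$, the theorem leaves out $m=1,2,3,5$ for the classes between $x$ and the edge orthogonal to $\Delta$.
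\end{rmk}

\begin{rmk}
We use Ross's degeneration, which trades a handle of $C$ for a blown-up point. We also use the method of \cite{OAI1,OAI2}, in which a cycle in a degenerate curve shears a polygon of exponents by an arbitrary real amount. Our treatment of it is close to the tropical account of Bruce \cite{Bruce} and to the convex-geometric account of Ito \cite{Ito2}. Lemmas \ref{lem:initial} and \ref{lem:compress} and Proposition \ref{prop:triangle}(1) are in essence contained in these papers, and cutting a polygon between two sets of points goes back to Dumnicki \cite{Dum}.

The additional difficulty here is that a real class gives a polygon which is not a triangle. We remove the extra vertices by cutting off a triangle so that a diagonal of the remainder has integral slope. For (a) the cycles needed come from $C$ itself, which keeps the thresholds small. For (b) and (c) they come from auxiliary cubics.
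\end{rmk}

\noindent{\bf Notation and conventions:} The ground field is $\mathbb C$. Very general means outside a countable union of proper subvarieties, and pullbacks to a blowup are left implicit. A weight vector is a list $\bc=(c_1,\dots,c_r)$ of non-negative real numbers, and $c^{\times k}$ denotes $c$ repeated $k$ times. We write $L-\bc E$ for $L-\sum c_iE_i$ on the blowup at very general points. The volume $\vol P$ of a polygon is twice its area.

\section{Preliminaries}

\subsection{Divisors and Seshadri constants}
Put $L(n,\gamma)=(n+\gamma)x-\gamma\,\delta/2$. Then
$$L(n,\gamma)\cdot L(n',\gamma')=nn'-g\gamma\gamma',\qquad \delta=L(2,-2).$$
A nef class satisfies $n\ge\sqrt g\,\gamma$ and $n\ge-g\gamma$. In genus $4$ each of the two pencils $g^1_3$ gives an irreducible curve $\{p+q:g^1_3-p-q\ge0\}$ of class $L(2,1)$, so this class is nef \cite{Kou}. In genus $0$ we have $C^{(2)}=\PP^2$, and $L(n,\gamma)$ is $n$ times a line.

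When the curve and the points are very general, the nef and pseudoeffective cones of the blowup do not depend on them. In particular these cones are invariant under permutations of the $E_i$. If a rational class $L(n,\gamma)-\bc E$ is big, then by semicontinuity there is a divisible $\lambda>0$ such that
\begin{equation}\label{eq:bundle}
\OO\big(\lambda(n+\gamma)x_p-(\lambda\gamma/2)\Delta\big)
\end{equation}
has a non-zero section with multiplicities at least $\lambda c_i$, for \emph{every} smooth pointed curve $(C,p)$ of genus $g$ and every choice of distinct points.

\begin{lem}\label{lem:notbig}
If $N=L(n,\gamma)-\bc E$ has $n>0$ and $N^2=0$, and $N$ is not big, then $N$ is nef.
\end{lem}
\begin{proof}
If $N\cdot Z<0$ for a curve $Z$, then for small $t>0$ the class $N-tZ$ has positive square and meets $x$ positively. So it is big, and hence so is $N$.
\end{proof}

Ein and Lazarsfeld \cite{EL} show that an irreducible curve $Z$ with multiplicity $\mu\ge1$ at a very general point of a smooth projective surface $X$ has $Z^2\ge\mu(\mu-1)$. If $Z^2\neq0$ it follows that $Z^2\ge\mu^2/2$, and the Hodge index theorem gives
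\begin{equation}\label{eq:EL}
L\cdot Z\ge\mu\sqrt{L^2/2}\qquad\text{for every real nef class }L.
\end{equation}
If $Z^2=0$ then $\mu=1$ and $Z$ moves in a family of disjoint curves, so it is a fibre of a morphism from $X$ to a smooth curve. When $X$ is a blowup of $C^{(2)}$, with $C$ very general of genus at least $2$, that curve is $\PP^1$. This is because the Albanese variety $J(C)$ is simple and the image of $X$ in it is a surface.

\subsection{Trading a handle for a point}
The following is a form of Ross's theorem \cite{Ross} with arbitrary weights.

\begin{lem}\label{lem:ross}
Let $g\ge1$ and $\gamma>0$. If $L(n,\gamma)-\bc E$ is pseudoeffective (resp.\ big) for a very general curve of genus $g$, then so is $L(n,\gamma)-(\bc,\gamma)E$ for a very general curve of genus $g-1$.
\end{lem}
\begin{proof}
By adding or subtracting a small multiple of the big class $x$ and perturbing, it is enough to show that a big rational class gives an effective one. Rescale so that $\lambda=1$ in \eqref{eq:bundle}.

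Let $D$ have genus $g-1$ and glue two general points $q,r\in D$. Take a smoothing $\mathcal C$ of this nodal curve, with smooth total space, over a disc with parameter $t$. Extend the base point $p$ and the marked points to sections, and put $\mathcal A=\OO((n+\gamma)p)$. For each $t\ne0$ there is a non-zero symmetric section of $\mathcal A_t\boxtimes\mathcal A_t$ vanishing to order at least $\gamma$ on the diagonal and at least $c_i$ at the marked points. So there is such a section $f$ on the fibre square of $\mathcal C$. After division by a power of $t$, it is non-zero on the central fibre.

At its singular point the fibre square has equation $X_1Y_1=X_2Y_2$. With $\xi=X_1-X_2$ and $\eta=Y_1-Y_2$ this reads $\xi Y_1+\eta X_2=0$, and the diagonal has ideal $I=(\xi,\eta)$. The equation is irreducible and homogeneous in $\xi,\eta$, so the associated graded ring of $I$ is a domain and $I^\gamma$ is primary. Thus $f\in I^\gamma$. On $D\times D$ the ideal $I$ generates the maximal ideal at $(q,r)$. Hence $f$ defines an effective divisor of class $L(n,\gamma)$ on $D^{(2)}$ with multiplicity at least $\gamma$ at $q+r$ and at least $c_i$ at the other points.
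\end{proof}

\begin{lem}\label{lem:lower}
If $2\le g\le15$ then $\epsilon_1(C^{(2)},L)\ge\sqrt{L^2/2}$ for every real nef class $L$.
\end{lem}
\begin{proof}
By \eqref{eq:EL} we need only exclude a fibration $C^{(2)}\to\PP^1$. The class of a fibre would be a multiple of $L(\sqrt g,1)$, so $g=4$ or $g=9$.

Let $g=4$ (compare \cite{ALP}). The curves attached to the two pencils $A$ and $A'=K_C-A$ would be supports of fibres. Restricting to $x_p$ then shows that $A-A'$ is torsion. The family of pairs $(C,A)$ with $C$ non-hyperelliptic is irreducible, and $A-A'$ vanishes when the canonical curve lies on a quadric cone. A torsion section which vanishes somewhere vanishes identically, contradicting $A\ne A'$ for general $C$.

Let $g=9$. Some $L(3k,k)-E_0$ would be effective. By Lemma \ref{lem:ross}, $M=kF-E_0$ is then pseudoeffective on the blowup of $\PP^2$ at ten very general points, where $F$ is the cubic through the other nine. Since $M^2<0$, the negative part of its Zariski decomposition has a component $Z$ with $M\cdot Z<0$. As $F$ is nef and $F\cdot M=0$, we get $F\cdot Z=0$ and so $E_0\cdot Z>0$. Thus $Z$ gives a curve disjoint from $F$ on the blowup at nine points. This is impossible, since the Picard group of that surface injects into the Picard group of $F$.
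\end{proof}

\section{Filling polygons}

Say that a finite-dimensional space $V$ of holomorphic functions on a connected surface \emph{avoids} $\bc$ if there are distinct points $p_i$ such that no non-zero $f\in V$ has $\mult_{p_i}f>c_i$ for all $i$. This is the non-vanishing of a minor, so the points can be taken in any non-empty open set.

Let $P\subset\mathbb R^2$ be a convex polygon, with coordinates $(u,v)$, and let $q,r$ be points of a smooth projective curve $B$, possibly equal. Set
$$V_B(P)=\bigoplus_jH^0\big(B,\OO(b_jr-a_jq)\big)\,y^j .$$
Here $j$ runs over the rows containing lattice points of $P$, and $a_j,b_j$ are the least and greatest integers $i$ with $(i,j)\in P$. This is a space of functions on $(B\setminus\{q,r\})\times\mathbb C^*$. For $(B,q,r)=(\PP^1,0,\infty)$ it is the span $V(P)$ of the monomials $z^iy^j$ with $(i,j)\in P$.

\begin{defn}
The vector $\bc$ \emph{fills} $(P,G)$ if for every $\lambda>0$ there is a triple $(B,q,r)$ of genus $G$ such that $V_B(\lambda P)$ avoids $\lambda\bc$. When $G=0$ we say that $\bc$ fills $P$.
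\end{defn}

In all our applications $\sum c_i^2=\vol P$. For a concave, piecewise linear function $\ell\ge0$ on $[0,h]$ put
$$P(\ell)=\{0\le v\le h,\ 0\le u\le\ell(v)\}.$$
Let $T(w,h)$ be the triangle with vertices $(0,0),(w,0),(0,h)$. We use the following facts freely.
\begin{itemize}
\item If one triple $(B,q,r)$ works for a given $\lambda$ then a general one does, by semicontinuity.
\item Filling $(P,G)$ implies filling $(P,G+1)$. Indeed, gluing two points of $B$ replaces $V_B$ by a subspace, and one can then smooth the node.
\item If the rows of $P$ have lengths $\ell(v)$, $0\le v\le h$, then filling $(P(\ell),G)$ implies filling $(P,G)$. To see this take $q=r$.
\item For $G=0$ the notion is invariant under $GL_2(\mathbb Z)$.
\end{itemize}

\subsection{Compression}

\begin{lem}\label{lem:initial}
Let $V$ be a finite-dimensional space of holomorphic functions of $(z,y)$ near the origin. If the span of the terms $f_j(z)y^j$ of lowest order in $y$ of the elements of $V$ avoids $\bc$, then so does $V$. The same holds for the span of the lexicographically least monomials.
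\end{lem}
\begin{proof}
Choose a basis of $V$ whose lowest order terms are a basis of their span. As $t\to0$ we have $t^{-j}f(z,ty)\to f_j(z)y^j$, and a non-zero minor stays non-zero. For the second statement repeat this in the other variable.
\end{proof}

Call $P(\ell)$ a \emph{corner polygon} if $\ell$ is non-increasing, and call its edges off the axes \emph{outer}. Let $\phi$ be a primitive integral linear form, and choose integral coordinates with $\phi=v$. Let $\rho(v)$ be the row length of a polygon $P$, and let $\omega(a)$ be the length of the interval $\{\rho\ge a\}$. Define
$$P^\phi=\{(a,b):0\le a\le\max\rho,\ 0\le b\le\omega(a)\}.$$
This corner polygon is obtained by pushing the rows of $P$ to one axis and then the columns to the other. Each push preserves volume and does not increase the number of vertices. The first push loses a vertex if $\phi$ is constant on a diagonal. So if $P$ has $n$ vertices then $P^\phi$ has at most $n-2$ outer edges, and at most $n-3$ if $\phi$ is constant on a diagonal.

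\begin{lem}\label{lem:compress}
In these coordinates the lexicographically least term $(z-1)^a(y-1)^b$ of any non-zero $f\in V(\lambda P)$ has $(a,b)\in\lambda P^\phi$. Consequently:
\begin{enumerate}
\item if $\bc$ fills $P^\phi$ then it fills $P$;
\item if $P$ is a triangle of volume $kc^2$ and the interval $\phi(P)$ has length $c$ or $kc$, then $c^{\times k}$ fills $P$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $f=\sum f_j(z)y^j$, so that $a=\min_j\ord_1f_j$. A non-zero $f_j$ has $\ord_1f_j\le\lambda\rho(j/\lambda)$. So the coefficient of $(z-1)^a$ is a Laurent polynomial in $y$ whose exponents lie in an interval of length $\lambda\omega(a/\lambda)$. This bounds $b$, and (1) follows from Lemma \ref{lem:initial}.

For (2) we may now assume $P=T(kc,c)$. Place the $k$ points on the line $y=1$, and write $f=(y-1)^bf'$ with $f'(z,1)\ne0$. The polynomial $f'(z,1)$ has degree at most $k(\lambda c-b)$, so it cannot vanish to order greater than $\lambda c-b$ at all $k$ points.
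\end{proof}

\subsection{Reducible curves}
Consider a smoothing, with parameter $t$, of a nodal union $B_1\cup B_2$ of two smooth curves. Suppose a node has equation $XY=t^e$, where $X$ is a coordinate on $B_1$. Let $f\neq0$ be a meromorphic function whose poles near the node lie in the central fibre, and let $\mu,\nu$ be its orders along $B_1,B_2$. Let $a$ be the order of vanishing at the node of $t^{-\mu}f|_{B_1}$, and $b$ the order of the pole of $t^{-\nu}f|_{B_2}$; either may be negative. Then
\begin{equation}\label{eq:node}
b\le(\nu-\mu)/e\le a .
\end{equation}
Indeed, write $f=\sum_{k\in\mathbb Z}d_k(t)X^k$. Then $\mu=\min_k\ord d_k$ is attained at $k=a$, and $\nu=\min_k(\ord d_k+ek)$ is attained at $k=b$.

\begin{lem}\label{lem:split}
Let $\ell=\ell_1+\ell_2$ on $[0,h]$, where $\ell_1\ge0$ is concave and $\ell_2(v)=\theta(h-v)$ with $\theta>0$. For $\alpha\in[0,1]$ define polygons in the strip $0\le v\le h$ by
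$$Q_1=\{\alpha\ell_2\le u\le\alpha\ell_2+\ell_1\},\qquad Q_2=\{-\alpha\ell_2\le u\le(1-\alpha)\ell_2\}.$$
If $\bc_i$ fills $(Q_i,G_i)$ for $i=1,2$, then $(\bc_1,\bc_2)$ fills $(P(\ell),G_1+G_2+1)$. If $\alpha=0$ it fills $(P(\ell),G_1+G_2)$. If $\ell_1=0$ then $\bc_1$ and its hypothesis may be omitted, with $G_1=0$.
\end{lem}
\begin{proof}
Rescale so that $\lambda=1$. For a general curve $B_1$ of genus $G_1$ with general points $p,q_1,q_2$, the space
$$W=\bigoplus_{0\le j\le h}H^0\big(B_1,\ \lfloor\ell(j)\rfloor p-\lceil\alpha\ell_2(j)\rceil q_1-\lceil(1-\alpha)\ell_2(j)\rceil q_2\big)\,y^j$$
avoids $\bc_1$, because for $q_2=p$ it is contained in $V_{B_1}(Q_1)$. Take a general triple $(B_2,r_1,r_2)$, so that $V_{B_2}(Q_2)$ avoids $\bc_2$.

Choose rational numbers $\theta_1>\alpha\theta$ and $\theta_2>(1-\alpha)\theta$ so close to these values that the integer parts of the $\theta_i(h-j)$ are unchanged. Write $\theta_i=N/e_i$ with positive integers $N,e_i$. Glue $q_i$ to $r_i$, and smooth the result so that the nodes have equations $XY=t^{e_i}$. Extend $p$ to a section. Move each point $(z_k,y_k)$ chosen for $W$ to $(z_k(t),y_k)$, and each point chosen for $V_{B_2}(Q_2)$ to $(z_k(t),t^Ny_k)$.

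If the conclusion fails, there is a non-zero $f=\sum_{0\le j\le h}f_jy^j$, meromorphic in $t$, with multiplicities greater than the weights at all these points. On the general fibre $f_j$ has a pole only at $p$, of order at most $\ell(j)$. Let $\mu_j,\nu_j$ be the orders of $f_j$ along $B_1,B_2$, and put
$$\mu=\min_j\mu_j,\qquad\nu=\min_j(\nu_j+Nj).$$
The limits $t^{-\mu}f(z,y)|_{B_1}$ and $t^{-\nu}f(z,t^Ny)|_{B_2}$ are non-zero, and their multiplicities exceed $\bc_1$ and $\bc_2$ respectively.

Suppose $\nu-\mu>Nh$. Each $j$ occurring in the first limit has $\nu_j-\mu_j>N(h-j)$. By \eqref{eq:node} its coefficient vanishes at $q_i$ to order greater than $\theta_i(h-j)$. So the first limit lies in $W$, a contradiction. If $\ell_1=0$ the contradiction is that this coefficient has more zeros than poles.

Suppose $\nu-\mu\le Nh$. Each $j$ occurring in the second limit has $\nu_j-\mu_j\le N(h-j)$, so its coefficient has a pole of order at most $\theta_i(h-j)$ at $r_i$. The second limit therefore lies in $V_{B_2}(Q_2)$, again a contradiction.

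When $\alpha=0$ the same proof works without the first node.
\end{proof}

\begin{prop}\label{prop:triangle}
Let $0<c,c'\le\min(w,h)$, and let $k,k'$ be positive integers.
\begin{enumerate}
\item If $kc^2=wh$ then $c^{\times k}$ fills $(T(w,h),1)$.
\item If $kc^2+k'c'^2=wh$ and $kc\ge h$, then $(c^{\times k},c'^{\times k'})$ fills $(T(w,h),2)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Use Lemma \ref{lem:split} with $\ell_1=0$. The triangle $Q_2$ has vertices $(0,h)$, $(-\alpha w,0)$ and $((1-\alpha)w,0)$. For $\phi=iu+jv$ with $i,j\ge0$, the interval $\phi(Q_2)$ has length $\max(iw,\,jh+i\alpha w)$. Note that $kc\ge\max(w,h)$. If $w\ge h$ take $(i,j)=(1,\lfloor kc/h\rfloor)$, and otherwise take $(i,j)=(\lfloor kc/w\rfloor,1)$. In both cases $iw\le kc$ and $jh\le kc\le jh+iw$. So the length is $kc$ for some $\alpha\in[0,1]$, and Lemma \ref{lem:compress}(2) applies.

(2) Put $w_1=k'c'^2/h$ and $w_2=kc^2/h$, and use Lemma \ref{lem:split} with $\ell_i=w_i(1-v/h)$. Since $w_2\ge c$, part (1) shows that $c^{\times k}$ fills $(Q_2,1)$ for every $\alpha$. If $w_1\ge c'$, take $\alpha=0$; then $c'^{\times k'}$ fills $(Q_1,1)$ by (1). Otherwise choose $\alpha$ with $w_1+\alpha w_2=c'$. Then $u(Q_1)$ has length $c'$, so $c'^{\times k'}$ fills $Q_1$.
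\end{proof}

The next lemma lets an elliptic tail survive a compression.

\begin{lem}\label{lem:tail}
Let $Q\subset\{v\ge0\}$ and $\phi=u+v$. Suppose that $Q^\phi=T(h,w)$ with $w\le h$. If $\bc$ fills $(T(w,h),1)$ then it fills $(Q,1)$.
\end{lem}
\begin{proof}
Again take $\lambda=1$. Give $y/z-1$ weight $1/h$ and $z-1$ weight $1/w$. By Lemma \ref{lem:compress}, every non-zero element of $V(Q)$ has weighted order at most $1$ at $(1,1)$. Because $1/w\ge1/h$, the same weighted order is obtained by giving $y-1$ weight $1/h$ and $z-1$ weight $1/w$. So every such element has a term $(z-1)^i(y-1)^j$ with $(i,j)\in T(w,h)$. Choose a rational $\theta=N/e$ near $w/h$, and a number $M$, such that the lattice points of $T(w,h)$ are exactly those with $i,j\ge0$ and $i+\theta j\le M$.

Take a pointed elliptic curve $B_2$ for which $V_{B_2}(T(w,h))$ avoids $\bc$, at points $(z_k,y_k)$. Attach it at its marked point to $B_1=(\PP^1,0,\infty)$ at $z=1$. Smooth the node as $XY=t^e$, and move the points to $(z_k(t),1+t^Ny_k)$.

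Suppose $f=\sum f_j\cdot(y-1)^j$ is a non-zero element of $V_{B_t}(Q)$, meromorphic in $t$, whose multiplicities exceed $\bc$. Define $\mu_j,\nu_j,\mu,\nu$ as in the proof of Lemma \ref{lem:split}. The limit $t^{-\mu}f|_{B_1}$ lies in $V(Q)$. Hence for some $j$ with $\mu_j=\mu$, its $j$th coefficient vanishes at $z=1$ to order at most $M-\theta j$. By \eqref{eq:node} we get $\nu\le\nu_j+Nj\le\mu+eM$.

Now let $j$ be any index with $\nu_j+Nj=\nu$. By \eqref{eq:node} again, $t^{-\nu_j}f_j|_{B_2}$ has a pole of order at most $M-\theta j$ at the node, and it has no other pole. So $t^{-\nu}f(z,1+t^Ny)|_{B_2}$ is a non-zero element of $V_{B_2}(T(w,h))$ whose multiplicities exceed $\bc$. This is a contradiction.
\end{proof}

\subsection{Removing vertices}
Let $\Sigma=T(3,2)$, the Newton polygon of a Weierstrass cubic.

\begin{lem}\label{lem:cubic}
Let $P$ be a corner polygon, and let $h$ be maximal with $h\Sigma\subset P$. There is a corner polygon $P(\ell)$ of height $h$, with the same volume as $P$ and no more outer edges, such that
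\begin{enumerate}
\item all slopes of $\ell$ are at most $-6$;
\item every vector which fills $(P(\ell),1)$ fills $P$.
\end{enumerate}
\end{lem}
\begin{proof}
For $0\le t\le h$ put
$$P_t=\{\xi\in\mathbb R_{\ge0}^2:\xi+t\Sigma\subset P\},\qquad \ell(t)=\max_{P_t}(2u+3v).$$
The $P_t$ are the slices of a convex polytope, so $\ell$ is concave. The inclusion $P_{t+t'}+t'\Sigma\subset P_t$ gives (1).

Let $B$ be a general cubic, with equation $F=y^2-z^3-az-b$. Write $0\ne f\in V(\lambda P)$ as $F^jf'$ with $F\nmid f'$. Newton polygons add, so $f'\in V(\lambda P_{j/\lambda})$. Hence $f'|_B$ has a pole of order at most $\lambda\ell(j/\lambda)$ at infinity. Lemma \ref{lem:initial}, with $F$ as the second coordinate, gives (2).

Let the outer edges of $P_t$ have projections of lengths $u_i,v_i$ on the axes. The area of $P_t$ decreases at the rate $\sum_i\max(2u_i,3v_i)$. This sum is $\ell(t)$, since $2u+3v$ is largest at the vertex separating the edges with $2u_i>3v_i$ from the others. As $P_h$ has no interior, $\vol P(\ell)=\vol P$.

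Finally, each outer edge of $P$ persists in $P_t$ for an initial interval of values of $t$, and $\ell$ can break only when one of them disappears. At least one persists for all $t<h$. If only one does, then $P_t$ shrinks to the origin and $\ell(h)=0$. In either case $P(\ell)$ has no more outer edges than $P$.
\end{proof}

\begin{prop}\label{prop:polygon}
Let $P$ be a corner polygon with at most $e$ outer edges and volume $kc^2$, where $k$ is an integer. If $P\supset2^{e-1}c\,\Sigma$ then $c^{\times k}$ fills $P$.
\end{prop}
The case $e=1$ corresponds to \cite[Proposition 8.1]{Ito2} in dimension two.
\begin{proof}
Take $c=1$ and use induction on $e$. Let $P(\ell)$ be given by Lemma \ref{lem:cubic}, so that $h\ge2^{e-1}$. If $P(\ell)$ is a triangle, as it is when $e=1$, apply Proposition \ref{prop:triangle}(1).

Otherwise $h\ge2$. Choose $\theta\in[2,3]$ such that $\theta h^2$ is an integer, and use Lemma \ref{lem:split} with $\ell_2=\theta(h-v)$ and $G_1=G_2=0$. The bound on the slopes gives $\ell_1\ge0$ and $\ell_1(0)\ge3h$. Since $T(\theta h,h)\supset\Sigma$, the case $e=1$ shows that $1^{\times\theta h^2}$ fills $Q_2$.

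Choose $\alpha$ so that $d=\ell_1(0)/h+\alpha\theta$ is an integer. The polygon $Q_1$ has at most $e+2$ vertices, and $\phi=u+dv$ is constant on its diagonal from $(0,h)$ to $(dh,0)$. So $Q_1^\phi$ has at most $e-1$ outer edges. This diagonal has lattice length $h$, and $\phi(Q_1)$ has length at least $3h$. After exchanging the axes we therefore have
$$Q_1^\phi\supset T(3h,h)\supset2^{e-2}\Sigma.$$
By induction the remaining $k-\theta h^2$ weights fill $Q_1^\phi$, and hence $Q_1$.
\end{proof}

\section{Proofs}

\subsection{Genus at least 16}
We first attach polygons to classes on $C^{(2)}$. Define $\ell$ on $[0,h]$ as follows.
\begin{enumerate}
\item[(I)] For $L=x$, take $h=1$ and $\ell(v)=1-v$.
\item[(II)] For $g=4$ and $L=L(s,1)$ with $s>2$, take $h=s-2$ and $\ell(v)=s-v$.
\item[(III)] For $L=L(s,-1)$ with $s\ge g$, take $h=s-1$ and $\ell(v)=\min\big(s-v,\ \frac g{g-1}(h-v)\big)$.
\end{enumerate}
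In each case $\vol P(\ell)=L^2$.

\begin{lem}\label{lem:normalcone}
In these three cases, if $\bc$ fills $(P(\ell),g)$ then $L-\bc E$ is not big.
\end{lem}
\begin{proof}
Write $L=L(n,\gamma)$ and suppose $L-\bc E$ is big. Decrease $n$ and increase the weights slightly, to rational values. The line bundle $\mathcal L$ in \eqref{eq:bundle} then has, at any points, a non-zero section whose multiplicities exceed $\lambda\bc$.

On $x_p\cong C$ we have $\OO(x_p)|_{x_p}\cong\OO(p)$ and $\Delta|_{x_p}=2p$. Consider a section of $\mathcal L$ vanishing to order exactly $j$ along $x_p$, and put $n'=\lambda n-j$. It gives an effective divisor $Z$ of class $L(n',\lambda\gamma)$ and a non-zero section of $\OO_C(n'p)$. In particular $n'\ge0$.

In case (II), intersecting $Z$ with the nef class $L(2,1)$ gives $n'\ge2\lambda$. In case (III) we have $Z\cdot\Delta=2(n'-g\lambda)$ and $\Delta^2=4-4g$, so $Z$ contains $\Delta$ with multiplicity at least $(g\lambda-n')/(2g-2)$. This lowers the order of the pole at $p$ to at most $g(n'-\lambda)/(g-1)$.

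Near a general point of $x_p$, choose a local equation $y$ of $x_p$ and a trivialisation of $\mathcal L$ compatible with the isomorphisms above. We have shown that the terms of lowest order in $y$ of sections of $\mathcal L$ lie in $V_C(\lambda P(\ell))$. For very general $(C,p)$ this contradicts Lemma \ref{lem:initial}.
\end{proof}

In cases (II) and (III) put $V_0=L^2-sh$. This equals $2h$ in case (II) and $s-g$ in case (III), so always $0\le V_0\le2h$.

\begin{lem}\label{lem:cut}
In case (II) or (III), let $V_1=k_1c_1^2$ satisfy $0<V_1<L^2$ and $V_0\le V_1\le V_0+h^2$. Put $w=(L^2-V_1)/h$, and suppose that $\bc_2$ fills $(T(w,h),2)$. Assume that either
\begin{enumerate}
\item both of $h$ and $V_1/h$ are at least $2c_1$, and one is at least $3c_1$; or
\item $c_1\le V_1/h\le h$.
\end{enumerate}
Then $(c_1^{\times k_1},\bc_2)$ fills $(P(\ell),4)$.
\end{lem}
\begin{proof}
Use Lemma \ref{lem:split} with $\ell_2=w(1-v/h)$. We have $\ell_1(0)=(V_1-V_0)/h\in[0,h]$, so $\ell_1\ge0$ by concavity. Since $\ell_1(0)+w=s\ge h$, we can choose $\alpha$ with $\ell_1(0)+\alpha w=h$. Then $Q_1$ is a triangle or a quadrilateral, and the segment from $(0,h)$ to $(h,0)$ is respectively a side or a diagonal. Thus $Q_1^\phi=T(h,V_1/h)$ for $\phi=u+v$.

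Under (1), $c_1^{\times k_1}$ fills $Q_1$ by Proposition \ref{prop:polygon} and Lemma \ref{lem:compress}. Under (2), it fills $(Q_1,1)$ by Proposition \ref{prop:triangle}(1) and Lemma \ref{lem:tail}. In both cases Lemma \ref{lem:split} applies with $G_1=1$ and $G_2=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
As the nef cone of the blowup is closed, we may assume that $L=L(s,1)$ with $s>\sqrt g$, or that $L=L(s,-1)$ with $s\ge g$. Put $c=\sqrt{(s^2-g)/m}$. By Lemma \ref{lem:notbig} we must show that $L-c^{\times m}E$ is not big.

For $L(s,1)$ put $k=g-4$, and use Lemma \ref{lem:ross} to pass to genus $4$ and case (II). For $L(s,-1)$ put $k=0$ and use case (III). By Lemma \ref{lem:normalcone} it is enough to prove that $(1^{\times k},c^{\times m})$ fills $(P(\ell),4)$.

\medskip
\noindent{\it Case 1: $L=L(s,1)$ with $s\le g/2$.} Here $h=s-2>2$ and $k+mc^2=h(h+4)$. Let $k_1=\lceil3h\rceil$ if $h<3$, and $k_1=\lceil2h\rceil$ if $h\ge3$. Then
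$$k_1\le k,\qquad 2h\le k_1\le4h\le2h+h^2 .$$
So $c_1=1$ and $V_1=k_1$ satisfy the numerical hypotheses of Lemma \ref{lem:cut}(1), and $w\ge h$. It remains to see that $(1^{\times(k-k_1)},c^{\times m})$ fills $(T(w,h),2)$.

We have $c\le h$, because $m\ge2$ and $2h^2-mc^2=(s-4)^2+g-8>0$. If $k=k_1$, use Proposition \ref{prop:triangle}(1). Otherwise Proposition \ref{prop:triangle}(2) applies provided $k-k_1\ge h$ or $mc\ge h$. If both failed we would have
$$wh=(k-k_1)+mc^2<h+h^2/m\le h^2,$$
contrary to $w\ge h$.

\medskip
\noindent{\it Case 2: $L=L(s,1)$ with $s>g/2$, or $L=L(s,-1)$.} Now $h>6$. The difference $mc^2-h^2$ equals $4h-k$ or $2s-1-g$ respectively, so
$$h^2\le mc^2\le h^2+4h\le 2h^2 .$$
Put $m_1=\lfloor m/2\rfloor$ and $m_2=m-m_1$. The hypothesis on $m$ says that $m_1^2\ge m$, and hence $m_2c\ge m_1c\ge h$. For $V_1=m_1c^2$ we have
$$V_0\le2h\le h^2/3\le V_1\le h^2,\qquad c\le V_1/h\le h .$$
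Moreover $w=(k+m_2c^2)/h\ge V_1/h\ge\max(c,1)$. Since $m_2c\ge h$, Proposition \ref{prop:triangle} shows that $(c^{\times m_2},1^{\times k})$ fills $(T(w,h),2)$. Lemma \ref{lem:cut}(2), applied to $c^{\times m_1}$, completes the proof.
\end{proof}

\begin{rmk}
Case 1 used only $m\ge2$. So for $g\ge16$ the constants $\epsilon_{m,g}(s)$ with $m=2,3,5$ are also maximal when $\sqrt g\le s\le g/2$.
\end{rmk}

\subsection{Small genus or few points}
For the remaining parts we use a Newton--Okounkov polygon whose exact shape is unknown. Its vertices are counted by the Hodge index theorem, as in \cite{KLM,RS}, and it is compared with the surface as in \cite{Ito1}.

\begin{prop}\label{prop:surface}
Let $C$ be very general of genus at least $2$. Let $X=C^{(2)}$ and $e=2$, or let $X$ be the blowup of $C^{(2)}$ at very general points and $e=3$. Let $A$ be a real nef class on $X$ which is invariant under permuting the exceptional curves. Suppose $A^2=kc^2>0$ with $k$ an integer, and
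$$\epsilon_1(X,A)\ge3\cdot2^{e-1}c .$$
Then $A-c^{\times k}E$ is not big on the blowup of $X$ at $k$ further very general points.
\end{prop}
\begin{proof}
Blow up a very general point of $X$, with exceptional curve $E_0$. Let $h$ be maximal such that $A-hE_0$ is pseudoeffective. For $0\le v\le h$ let $A-vE_0=M_v+N_v$ be the Zariski decomposition, and put $\ell(v)=M_v\cdot E_0$.

We use \cite[Theorem 6.4]{LM} and \cite[Proposition 2.1]{KLM}; see \cite{KL} for real classes. They show that $N_v$ increases with $v$, that $\ell$ is concave, and that $\ell$ is affine wherever the support of $N_v$ is constant. Moreover $P(\ell)$ has volume $A^2$, and it is the Newton--Okounkov body of $A$ for the flag given by $E_0$ and a general point on it. Here $v$ records the order along $E_0$.

The classes $M_v$ and $N_v$ are invariant under the permutations, so they lie in a space of signature $(1,e)$. If $\ell$ has $b$ breaks then the $N_v$ span a negative definite subspace of dimension at least $b$, so $b\le e$. If $\ell(h)>0$ then $M_h$ is a non-zero class of square zero orthogonal to this subspace, so $b\le e-1$. Since $\ell(0)=0$, the polygon $P(\ell)$ has at most $e+2$ vertices.

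We have $\ell(v)=v$ for $v\le\epsilon:=\epsilon_1(X,A)$. For $\phi=v$, the polygon $P(\ell)^\phi$ therefore has at most $e$ outer edges and contains $T(\epsilon,\epsilon)\supset2^{e-1}c\,\Sigma$. By Proposition \ref{prop:polygon} and Lemma \ref{lem:compress}, $c^{\times k}$ fills $P(\ell)$.

Suppose $A-c^{\times k}E$ were big. Then there would be a rational class $A'$ with $A-A'$ ample, and a line bundle of class $\lambda A'$ having a non-zero section with multiplicities greater than $\lambda c$ at any $k$ points. The Newton--Okounkov body of $A'$ is contained in that of $A$. So the least monomials of the sections of this line bundle, at the flag, lie in $V(\lambda P(\ell))$. This contradicts Lemma \ref{lem:initial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By (a) we may assume $g\le15$, and we may also assume $L^2>0$. Put $c=\sqrt{L^2/m}$. Lemma \ref{lem:lower} gives $\epsilon_1(C^{(2)},L)\ge c\sqrt{m/2}\ge6c$. Now apply Proposition \ref{prop:surface} with $e=2$, followed by Lemma \ref{lem:notbig}.
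\end{proof}

Part (c) needs an estimate which does not deteriorate as $s\to\infty$.

\begin{lem}\label{lem:nearx}
Let $C$ be very general of genus at least $2$. Let $m\ge1$ and $0<\sigma\le1/\sqrt2$, and put $\beta=\sqrt{(1-2\sigma^2)/m}$. Then $x-\beta(E_1+\dots+E_m)-\sigma E_0$ is nef on the blowup at $m+1$ very general points.
\end{lem}
\begin{proof}
Suppose $m\ge2$, and put $c=\sqrt{(1-\sigma^2)/m}\ge\beta$. Then $mc\ge1$, so $(c^{\times m},\sigma)$ fills $(T(1,1),2)$ by Proposition \ref{prop:triangle}(2). By Lemmas \ref{lem:normalcone} and \ref{lem:notbig} the class $x-(c^{\times m},\sigma)E$ is nef. Lowering $c$ to $\beta$ preserves this.

Suppose $m=1$, and let $X$ be the blowup at a very general point $q+r$. The class $A=x-\beta E_1$ is nef, with $A^2=2\sigma^2$. By \eqref{eq:EL} we need only check that $A\cdot Z\ge\sigma$ when $Z\equiv L(n,\gamma)-\mu E_1$ is a fibre of a morphism $X\to\PP^1$. If $\gamma=0$ then $\mu=n$, so the proper transforms of $x_q$ and $x_r$ are supports of fibres. This would make $q-r$ torsion. Hence $n^2-\mu^2=g\gamma^2\ge1$, and
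$$A\cdot Z=n-\beta\mu\ge\sqrt{(1-\beta^2)(n^2-\mu^2)}\ge\sigma.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $s>\sqrt g$ and $c=\sqrt{(s^2-g)/m}$. Let $D$ be very general of genus $3$, and let $X$ be the blowup of $D^{(2)}$ at $m$ very general points. On $X$ the class
$$A=L(s,1)-c(E_1+\dots+E_m)$$
has $A^2=g-3$.

\medskip
\noindent{\it Claim: $A-12E_0$ is nef on the blowup of $X$ at a very general point.}
\medskip

Put $\sigma=15/s$, which is at most $1/\sqrt2$ because $g\ge450$, and let $\beta$ be as in Lemma \ref{lem:nearx}. Let $Z$ be an irreducible curve other than the $E_i$, with class $L(n,\gamma)-\sum_{i=0}^m\mu_iE_i$, and put $S=\mu_1+\dots+\mu_m$. We have
$$n\ge\beta S+\sigma\mu_0\qquad\text{and}\qquad n\ge\beta S+\sigma\gamma .$$
The first inequality is Lemma \ref{lem:nearx} in genus $3$, and it implies the second if $\gamma\le0$. If $\gamma>0$, Lemma \ref{lem:ross} shows that $L(n,\gamma)-(\mu_1,\dots,\mu_m,\gamma)E$ is pseudoeffective in genus $2$. The second inequality is then Lemma \ref{lem:nearx} in genus $2$.

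Multiply the two inequalities by $4s/5$ and $s/5$ and add them. Since $s\beta=\sqrt{(s^2-450)/m}\ge c$, we get
$$(A-12E_0)\cdot Z=sn-3\gamma-cS-12\mu_0\ge0,$$
which proves the claim.

Thus $A$ is nef and $\epsilon_1(X,A)\ge12$. By Proposition \ref{prop:surface} with $e=3$, the class $L(s,1)-(c^{\times m},1^{\times(g-3)})E$ is not big in genus $3$. Applying Lemma \ref{lem:ross} $g-3$ times, we see that $L(s,1)-c^{\times m}E$ is not big in genus $g$. It has square zero, so it is nef by Lemma \ref{lem:notbig}.
\end{proof}

\end{document}
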